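# Fibre sizes of plateaued functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kölsch and Polujan proved that a plateaued $d$-to-1 function $\mathbb F_p^n\to\mathbb F_p^n$ with $d>2$ has $d=p^t+1$ and $2t\mid n$, and they determined its amplitudes. We show that this is a special case of a law obeyed by every plateaued function $\mathbb F_p^n\to\mathbb F_p^m$. Outside any affine subspace not containing the image, the greatest common divisor of the fibre sizes has prime-to-$p$ part $1$, $2$ or $p^t\pm1$. We deduce exact existence criteria for plateaued $d$-to-1 functions with arbitrary output dimension, for the common fibre size of an almost balanced plateaued function, and for both fibre sizes of such a function of type $(-)$. We also give applications to power functions and to APN functions with minimum image size.

## 1. Introduction

Let $p$ be a prime and $\zeta=\exp(2\pi i/p)$. For $F\colon\mathbb F_p^n\to\mathbb F_p^m$ put
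$$N(y)=|F^{-1}(y)|,\qquad W_F(b,u)=\sum_x\zeta^{\langle b,F(x)\rangle-\langle u,x\rangle},\qquad W(b)=W_F(b,0).$$
The function $F$ is *plateaued* if for each $b\ne0$ there is an integer $0\le s_b\le n$ with $|W_F(b,u)|^2\in\{0,p^{n+s_b}\}$ for all $u$. The component $\langle b,F\rangle$ then has *amplitude* $p^{(n+s_b)/2}$, and it is *bent* if $s_b=0$. All quadratic functions are plateaued.

Call a nonconstant $F$ an *$(e,d)$-function* if one nonempty fibre has size $e$ and all other nonempty fibres have size $d\neq e$. We translate the output so that $N(0)=e$. These are the *almost balanced* functions of [KP], and *type $(-)$* means $e<d$. A *$d$-to-1 function* is a $(1,d)$-function.

### Previous results

The strongest result I know of is the following.

**Theorem (Kölsch–Polujan [KP, Theorem 5.2]).** *Let $F\colon\mathbb F_p^n\to\mathbb F_p^n$ be plateaued and $d$-to-1 with $d>2$. Then $d=p^t+1$ with $2t\mid n$. Exactly $(p^n-1)/d$ components have amplitude $p^{n/2+t}$, and the others are bent.*

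Earlier work treated $p=2$, $d=3$ (Carlet [C]) and quadratic functions of the form $G(x^{p^t+1})$ (Carlet, Gong and Tan [CGT]). Kölsch, Kriepke and Kyureghyan [KKK] found the amplitudes for $p=2$, assuming $d=2^t+1$.

The case $d=2$ and almost balanced bent functions are studied in [KP2]. Surjective almost balanced functions are treated in [KP, Section 4], and the cell sizes of plateaued partitions in [WWFLL]. In these settings all components have the same amplitude.

### New results

The first theorem allows any output dimension and a whole subspace of exceptional values. Its first part does not require any two fibres to have the same size.

**Theorem 1.** *Let $F\colon\mathbb F_p^n\to\mathbb F_p^m$ be plateaued, and let $S$ be an affine subspace of dimension $h$ that does not contain the image of $F$. Write*
$$M=|F^{-1}(S)|,\qquad \gcd\{N(y):y\notin S\}=p^ad_0,\quad p\nmid d_0,$$
*and suppose that $d_0>2$.*

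1. *We have $d_0=p^t+1$ or $d_0=p^t-1$, with $1\le t\le n/2$.*
2. *If $M<p^{n/2}$, then the first alternative $d_0=p^t+1$ holds.*
3. *If moreover $M\le\frac12p^{n/2}$ and all nonempty fibres outside $S$ have the same size, then the remainder of $n$ modulo $2t$ is at most $a+h$.*

The conclusion "$d=p^t+1$ and $2t\mid n$" of [KP] is the case $m=n$, $M=1$, $a=h=0$. The bound $a+h$ is attained, and the threshold in part 2 cannot be doubled (Section 5).

The second theorem extends the statement about amplitudes.

**Theorem 2.** *Let $F\colon\mathbb F_p^n\to\mathbb F_p^m$ be a plateaued $(e,d)$-function with $d>2$ and $p\nmid d$. Suppose that $e<d$ or $e\le\frac12p^{n/2}$. Then $d=q+1$ with $q=p^t$, and $n=2tk$ for an integer $k$.*

*Put $r=(-q)^k$ and $z_b=W(b)/r$. Then $z_b\in\{1,-q,\dots,(-q)^k\}$, the component $b$ has amplitude $|z_b|p^{n/2}$, some component is bent, and*
$$\sum_{b\ne0}(z_b-1)(z_b+q)=(p^{m-n}-1)(r-1)(r+q)+p^{m-n}(e-1)\bigl(e-q+(q-1)r\bigr).\tag{1}$$
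*Furthermore, $e=1$ if $e<d$, and also if $m=n$ and $k$ is odd.*

*Consequently, a plateaued $d$-to-1 function $\mathbb F_p^n\to\mathbb F_p^m$ with $d>2$ exists if and only if $d=p^t+1$, $2t\mid n$, and either $m\ge n$, or $n=2t$ and $m\ge t$.*

Every term on the left of (1) is nonnegative. For $m=n$ and $e=1$ the right side vanishes, which gives the amplitudes in [KP].

The next two theorems are exact classifications. They assume neither surjectivity nor $p\nmid d$. In both, the output dimension is unrestricted, and every listed case is realised by a quadratic function with $m=n$.

**Theorem 3.** *Fix $n$, and let $d=p^ad_0$ with $p\nmid d_0$ and $d_0>2$. A plateaued $(e,d)$-function on $\mathbb F_p^n$ exists for some $e$ if and only if there is $t$ with $1\le t\le n/2$ and $a\le n-t-1$ such that*

* *$d_0=p^t-1$, or*
* *$d_0=p^t+1$, and $n\ge4t$ or $a\ge n-2t$.*

**Theorem 4.** *Let $0<e<d$. A plateaued $(e,d)$-function exists in characteristic $p$ if and only if $d=p^a(p^t+1)$, with $a,t\ge0$ and $t\ge1$ when $p=2$, and one of the following holds:*

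* *(a) $e=p^a$;*
* *(b) $e=p^{a+s}$, where $1\le s\le t$ and $a+s\ge2t$;*
* *(c) $e=d-p^{a+s}$, where $1\le s<t$ and $a+s\ge t$.*

Section 6 strengthens the results of [KP] on power functions and on APN functions with minimum image size.

The main new step is Lemma 5: a congruence between Walsh values modulo $d_0$ automatically holds modulo a multiple of $d_0$ of the form $p^t\pm1$. Fourier inversion carries this stronger congruence back to the fibre sizes. We combine it with a comparison of first and second moments, an idea taken from [KKK] and [KP].

## 2. Lifting congruences

Let $\mathcal O=\mathbb Z[\zeta]$. Let $\mathcal W$ consist of $0$ and all $\alpha\in\mathcal O$ such that $\alpha\bar\alpha$ is a power of $p$. Congruences are taken in $\mathcal O$. For rational integers they agree with congruences in $\mathbb Z$.

Given $d_0>2$ coprime to $p$, let $t\ge1$ be least with $p^t\equiv\pm1\pmod{d_0}$. Put $q=p^t$, and let $\varepsilon\in\{1,-1\}$ be the unique sign with $q\equiv\varepsilon\pmod{d_0}$.

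**Lemma 5.** *If $\alpha,\beta\in\mathcal W$ and $\alpha\equiv\beta\pmod{d_0}$, then $\alpha=(\varepsilon q)^j\beta$ for some $j\in\mathbb Z$. In particular, $\alpha\equiv\beta\pmod{q-\varepsilon}$.*

*Proof.* Nonzero elements of $\mathcal W$ divide a power of $p$, so they are invertible modulo $d_0$. Hence if one of $\alpha,\beta$ is zero, both are. Assume that neither is, and put $\gamma=\alpha/\beta$.

Let $\tau\in\operatorname{Gal}(\mathbb Q(\zeta)/\mathbb Q)$. The ideal $\alpha\mathcal O$ is a power of the unique prime ideal above $p$, so $\tau(\alpha)/\alpha$ is a unit. The Galois group is abelian, so all conjugates of $\alpha$ have the same absolute value. By Kronecker's theorem, $\tau(\alpha)/\alpha$ is a root of unity. The same holds for $\beta$, so $\eta=\tau(\gamma)/\gamma$ is a root of unity.

Reducing $\eta\,\alpha\,\tau(\beta)=\beta\,\tau(\alpha)$ modulo $d_0$ gives $\eta\equiv1$. Thus $(\eta-1)/d_0$ is an algebraic integer whose conjugates all have absolute value at most $2/d_0<1$. Its norm must be zero, so $\eta=1$.

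As $\tau$ was arbitrary, $\gamma$ is rational. Since $\gamma^2=|\gamma|^2$ is an integral power of $p$, we get $\gamma=\pm p^i$ with $i\in\mathbb Z$.

The numbers $\pm p^i$ congruent to $1$ modulo $d_0$ form a group that contains $\gamma$ but not $-1$. The exponent $i$ embeds this group in $\mathbb Z$, and by minimality of $t$ it is generated by $\varepsilon q$. This proves the first claim.

For the second claim, we may assume $j\ge0$ by symmetry. It then follows from $\varepsilon q\equiv1\pmod{q-\varepsilon}$. ∎

## 3. Proof of Theorem 1

We have $W(b)=\sum_yN(y)\zeta^{\langle b,y\rangle}$, and therefore
$$p^mN(y)=\sum_bW(b)\zeta^{-\langle b,y\rangle}.\tag{2}$$
The only consequence of plateauedness needed in this section is
$$|W(b)|^2\in\{0,p^n,p^{n+1},\dots,p^{2n}\}.\tag{3}$$
After translating the output, we may assume that $S$ is a linear subspace. Define $t,q,\varepsilon$ from $d_0$ as in Section 2.

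**Part 1.** For $b\in\mathbb F_p^m$ and $c\in S^\perp$,
$$W(b+c)-W(b)=\sum_{y\notin S}N(y)\zeta^{\langle b,y\rangle}\bigl(\zeta^{\langle c,y\rangle}-1\bigr)\equiv0\pmod{d_0}.$$
By (3) and Lemma 5, this difference is divisible by $q-\varepsilon$.

Let $y\notin S$, so that $\sum_{c\in S^\perp}\zeta^{-\langle c,y\rangle}=0$. With $b$ running over coset representatives of $S^\perp$, equation (2) becomes
$$p^mN(y)=\sum_b\sum_{c\in S^\perp}\bigl(W(b+c)-W(b)\bigr)\zeta^{-\langle b+c,y\rangle}\equiv0\pmod{q-\varepsilon}.$$
Since $q-\varepsilon$ is coprime to $p$, it divides $d_0$. By definition $d_0$ divides $q-\varepsilon$. Hence $d_0=q-\varepsilon$.

Applying Lemma 5 to $W(c)$ and $W(0)=p^n$, and using (3), gives
$$W(c)=p^n(\varepsilon q)^{-j(c)},\qquad 0\le j(c)\le\frac n{2t}\qquad(c\in S^\perp),\tag{4}$$
with integers $j(c)$. Put $k=\max_{c\in S^\perp}j(c)$. By orthogonality, the mean of $W$ over $S^\perp$ is $M$. Since $M<p^n$, we have $k\ge1$, and so $2t\le2tk\le n$.

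**Part 2.** If $\varepsilon=1$, every value in (4) is at least $p^{n/2}$, and so is their mean $M$. Thus $M<p^{n/2}$ forces $\varepsilon=-1$.

**A moment identity.** Suppose that $\varepsilon=-1$, and put $\rho=p^n(-q)^{-k}$. For $c\in S^\perp$ we have $W(c)/\rho\in\{1,-q,q^2,\dots\}$. Hence
$$(W(c)-\rho)(W(c)+q\rho)\ge0.$$
By Parseval's identity on $\mathbb F_p^m/S$, the mean of $W^2$ over $S^\perp$ is $\sum_Y|F^{-1}(Y)|^2$, where $Y$ runs over the cosets of $S$. The coset $S$ contributes $M^2$. Expanding the product, we obtain
$$0\le\frac1{|S^\perp|}\sum_{c\in S^\perp}(W(c)-\rho)(W(c)+q\rho)=\sum_{Y\ne S}|F^{-1}(Y)|^2+M^2+(q-1)\rho M-q\rho^2.\tag{5}$$

**Part 3.** Here $\varepsilon=-1$ by part 2. Each nonempty fibre outside $S$ has size $p^a(q+1)$, so $|F^{-1}(Y)|\le p^{a+h}(q+1)$ for $Y\ne S$. With $R=p^{n+a+h}$, (5) gives
$$q\rho^2-(q-1)\rho M-M^2\le(q+1)R.$$
Suppose that $n-2tk>a+h$. Then $\rho^2=p^{2n-2tk}\ge2R$, and $M\le\frac12\sqrt R\le|\rho|/\sqrt8$. The left side is therefore at least
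$$\rho^2\Bigl(q-\frac{q-1}{\sqrt8}-\frac18\Bigr)\ge R\Bigl(q+1+(q-1)\Bigl(1-\frac1{\sqrt2}\Bigr)-\frac14\Bigr)>(q+1)R,$$
because $1-1/\sqrt2>1/4$. This contradiction shows that
$$0\le n-2tk\le a+h,\tag{6}$$
which proves part 3. ∎

## 4. Proof of Theorem 2

For a plateaued $(e,d)$-function with $d=p^ad_0$ and $d_0>2$, we use the notation of Section 3 with $S=\{0\}$ and $M=e$.

**Lemma 6.** *If $\varepsilon=1$, then $e>d$. If $e<d$, then $\varepsilon=-1$ and $0\le n-2tk\le a$.*

*Proof.* If $\varepsilon=1$, all $W(b)$ are positive by (4). Then (2) gives $N(y)\le N(0)$ for all $y$. As $d\ne e$, this means $e>d$.

Now let $e<d$, so that $\varepsilon=-1$ and $d=p^a(q+1)$. By (5),
$$q\rho^2\le d(p^n-e)+e^2+(q-1)\rho e<(q+1)p^{n+a}+(q-1)\rho e.$$
If $k$ is odd, then $\rho<0$. If $k$ is even, then $0<\rho\le p^n/q^2$, and $e<p^a(q+1)$ gives $(q-1)\rho e<p^{n+a}$. In both cases
$$q\rho^2<(q+2)p^{n+a}\le2q\,p^{n+a}.$$
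Thus $p^{2n-2tk}<2p^{n+a}$, and so $n-2tk\le a$. ∎

Assume the hypotheses of Theorem 2, so that $a=0$. If $e<d$, use Lemma 6. If $e\le\frac12p^{n/2}$, use part 2 of Theorem 1 and (6). In either case $\varepsilon=-1$, $d=q+1$ and $n=2tk$, where $k=\max j(b)$.

It follows that $\rho=r$ and $z_b=(-q)^{k-j(b)}$. Since $W(b)\ne0$, the amplitude of the component $b$ is $|W(b)|=|z_b|p^{n/2}$. A component with $j(b)=k$ is bent.

Since $r^2=p^n$, identity (5) reads
$$\begin{aligned}p^{n-m}\sum_b(z_b-1)(z_b+q)&=(q+1)(r^2-e)+e^2+(q-1)re-qr^2\\&=(r-1)(r+q)+(e-1)\bigl(e-q+(q-1)r\bigr).\end{aligned}$$
Removing the term $b=0$, where $z_0=r$, gives (1).

We have $e\equiv p^n\equiv1\pmod{q+1}$, so $e<d$ implies $e=1$. If $m=n$, $k$ is odd and $1<e\le q^k/2$, then the right side of (1) is $(e-1)(e-q-(q-1)q^k)<0$. This is impossible, so $e=1$ in this case too.

Finally, let $F$ be any plateaued $d$-to-1 function with $d>2$. Then $d\mid p^n-1$, so the results above apply with $e=1$.

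* If $k\ge2$, then $(r-1)(r+q)>0$, and (1) forces $m\ge n$.
* If $k=1$, the image has $1+(q^2-1)/(q+1)=q$ elements, so $m\ge t$.

Conversely, if $2t\mid n$, the quadratic function $x^{q+1}$ on $\mathbb F_{p^n}$ is $(q+1)$-to-1. For $n=2t$ its values lie in $\mathbb F_q$. Appending zero coordinates gives every stated value of $m$. ∎

To recover the multiplicities in [KP], take $m=n$ and $e=1$. Then (1) gives $z_b\in\{1,-q\}$ for $b\ne0$, and (2) at $y=0$ gives $\sum_{b\ne0}z_b=0$. So $-q$ occurs exactly $(p^n-1)/(q+1)$ times.

## 5. Proofs of Theorems 3 and 4

### Three constructions

Let $q=p^t$ with $1\le t\le n/2$. In each construction, $L$ is a surjective $\mathbb F_p$-linear map onto $\mathbb F_p^s$ from the field containing its argument. Each function is quadratic, with input dimension $n$ and output dimension at most $n$. It can therefore be padded with zeros to have $m=n$. The first two are variants of the standard product and norm bent functions (compare [KP2]).

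**(A)** Let $1\le s\le n-t$, and let $X$ be a $t$-dimensional subspace of $\mathbb F_{p^{n-t}}$. Put
$$F(x,y)=L(xy)\qquad\text{on }X\times\mathbb F_{p^{n-t}}.$$
For each $x\ne0$, the map $y\mapsto L(xy)$ takes every value $p^{n-t-s}$ times. For $x=0$ it is zero. Hence
$$d=p^{n-t-s}(q-1),\qquad e=d+p^{n-t}.$$

**(B)** Let $1\le s\le t$, and let $L$ be defined on $\mathbb F_q$. Put
$$F(x,y)=L(x^{q+1})\qquad\text{on }\mathbb F_{q^2}\times\mathbb F_p^{n-2t}.$$
The norm $x^{q+1}$ takes the value $0$ once and every other value of $\mathbb F_q$ exactly $q+1$ times. Hence
$$d=p^{n-t-s}(q+1),\qquad e=d-p^{n-t}.$$

**(C)** Let $n\ge4t$ and $0\le s\le n-2t$. Choose an injective $\mathbb F_p$-linear map $\iota\colon\mathbb F_{q^2}\to\mathbb F_{p^{n-2t}}$, and put
$$F(x,y)=\bigl(x^{q+1},\,L(\iota(x)y)\bigr)\qquad\text{on }\mathbb F_{q^2}\times\mathbb F_{p^{n-2t}}.$$
A value with first coordinate in $\mathbb F_q^*$ arises from $q+1$ choices of $x$, each with $p^{n-2t-s}$ choices of $y$. All points with $x=0$ map to zero. Hence
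$$d=p^{n-2t-s}(q+1),\qquad e=p^{n-2t}.$$

### Proof of Theorem 3

*Sufficiency.* Construction (A) gives $d_0=q-1$ for $0\le a\le n-t-1$. Construction (B) gives $d_0=q+1$ for $n-2t\le a\le n-t-1$. When $n\ge4t$, construction (C) gives $d_0=q+1$ for $0\le a\le n-2t$.

*Necessity.* By Theorem 1, $d_0=q-\varepsilon$ with $t\le n/2$. If $\varepsilon=-1$, then $p^{a+t}<d<p^n$. If $\varepsilon=1$, then $q\ge4$, and Lemma 6 gives $p^{a+t}<2d<d+e\le p^n$. In both cases $a\le n-t-1$.

It remains to treat $\varepsilon=-1$ and $n<4t$. Replace the codomain by the linear span of the image. Then $W(b)=p^n$ only for $b=0$, so (4) gives $W(b)=-p^{n-t}$ for all $b\ne0$. By (2), $N(y)-N(0)=p^{n-t}$ for every $y\ne0$. Hence
$$p^{n-t}<d=p^a(q+1)<p^{a+t+1},$$
and so $a\ge n-2t$. ∎

### Proof of Theorem 4

*Necessity.* Write $d=p^ad_0$ with $p\nmid d_0$. Since $e\equiv p^n\pmod d$ and $d<p^n$, we have $e=p^ae_0$ with
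$$0<e_0<d_0,\qquad e_0\equiv p^{n-a}\pmod{d_0}.$$
In particular $d_0\ge2$. If $d_0=2$, then $p$ is odd and (a) holds with $t=0$.

Let $d_0>2$. By Lemma 6, $d_0=q+1$, and the integer $2tk-(n-a)$ lies in $[0,a]$. Let $\ell$ be its remainder modulo $2t$. Then $\ell\le a$ and $e_0\equiv p^{2t-\ell}\pmod{q+1}$. There are three cases.

* If $\ell=0$, then $e_0=1$. This is (a).
* If $t\le\ell<2t$, put $s=2t-\ell$. Then $1\le s\le t$, $e_0=p^s$ and $a+s\ge2t$. This is (b).
* If $0<\ell<t$, put $s=t-\ell$. Then $1\le s<t$, $e_0=q+1-p^s$ and $a+s\ge t$. This is (c).

*Sufficiency.*

* For (a) with $t=0$, take $(x,y)\mapsto x^2$ on $\mathbb F_p\times\mathbb F_p^a$.
* For (a) with $t\ge1$, take (B) with $s=t$ and $n=a+2t$.
* For (b), take (C) with $n=a+s+2t\ge4t$.
* For (c), take (B) with $n=a+s+t\ge2t$. ∎

### Sharpness of Theorem 1

Constructions (A) and (B) realise both signs in part 1 for every $t\le n/2$.

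The product $xy$ on $\mathbb F_q^2$, with $q>4$ and $S=\{0\}$, has $M=2p^{n/2}-1$ and $d_0=q-1$. This $d_0$ is not one more than a power of $p$. So the threshold in part 2 cannot be doubled.

For part 3, let $a+h<2t$ and consider
$$(x,y,z)\mapsto(x^{q+1},y)\quad\text{on }\mathbb F_{q^{2k}}\times\mathbb F_p^h\times\mathbb F_p^a,\qquad S=\{0\}\times\mathbb F_p^h.$$
Here $M=p^{a+h}$, and the nonempty fibres outside $S$ have size $p^a(q+1)$. The hypotheses hold for large $k$, and $n$ has remainder exactly $a+h$ modulo $2t$. Construction (C) with $s=n-2t$ shows that some bound on $M$ is needed.

## 6. Two applications

### Power functions

For a plateaued power function $x^D$, [KP, Corollary 5.4] restricts $\gcd(D,p^n-1)$. The next result restricts the exponent itself. The use of Stickelberger's theorem for bent monomials follows Langevin and Leander [LL].

**Theorem 7.** *Let $x^D$ be plateaued on $\mathbb F_{p^n}$ with $\gcd(D,p^n-1)>2$. Write this gcd as $q+1$, where $q=p^t$ and $n=2tk$. Then*
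$$D\equiv p^i(q+1)\pmod{q^2-1}$$
*for some $i$. Thus, up to a field automorphism, $x^D$ restricts to the norm map $\mathbb F_{q^2}\to\mathbb F_q$.*

*Proof.* The case $q=2$ is immediate, so let $q>2$. Let $\psi$ be the canonical additive character of $\mathbb F_{p^n}$, and put $G(\chi)=\sum_{z\ne0}\chi(z)\psi(z)$. Let $v$ be the valuation at a prime above $p$ in the field of $p(p^n-1)$-th roots of unity, normalised by $v(p)=p-1$. Let $\omega$ be the corresponding Teichmüller character.

Stickelberger's theorem [BEW, Chapter 11] states that $v(G(\omega^{-j}))=\operatorname{wt}(j)$. Here $\operatorname{wt}(j)$ is the base-$p$ digit sum of the least nonnegative residue of $j$ modulo $p^n-1$.

For $z\ne0$ put $T(z)=\sum_x\psi(zx^D+x)$. This is a Walsh value, so $T(z)\overline{T(z)}$ is divisible by $p^n$. Since $\mathcal O$ has only one prime above $p$, we get $v(T(z))\ge n(p-1)/2$. For $\chi=\omega^{-j}\ne1$, interchanging sums gives
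$$\sum_{z\ne0}T(z)\chi(z)=G(\chi)G(\chi^{-D}).$$
Therefore
$$\operatorname{wt}(j)+\operatorname{wt}(-jD)\ge kt(p-1).\tag{7}$$

If $p=2$ and $\chi^D\ne1$, this inequality is strict. Indeed, the integer $T(z)/2^{n/2}$ is odd exactly when the component $z$ is bent. The set of such $z$ is a union of cosets of the group of $D$-th powers, and $\chi$ sums to zero on each coset. So $\sum_z T(z)\chi(z)$ is divisible by $2^{n/2+1}$.

Write $D=(q+1)D'$. Since $\gcd(D,q^2-1)=q+1$, the number $D'$ has an inverse $E$ modulo $q-1$, with $1\le E\le q-2$. Put
$$U=1+q^2+\dots+q^{2k-2},\qquad j=(q-1-E)U.$$
Then $-jD\equiv(q+1)U\not\equiv0\pmod{p^n-1}$. Hence
$$\operatorname{wt}(j)=k\bigl(t(p-1)-\operatorname{wt}(E)\bigr),\qquad\operatorname{wt}(-jD)=2k.$$
Now (7) gives $\operatorname{wt}(E)\le2$, with strict inequality when $p=2$. When $p$ is odd, $E$ is odd, and so is its digit sum. In all cases $\operatorname{wt}(E)=1$. Thus $E$ is a power of $p$, and $D'$ is congruent to a power of $p$ modulo $q-1$. ∎

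### APN functions with minimum image size

A function on $\mathbb F_2^n$ is *APN* if $F(x+u)+F(x)=y$ has at most two solutions for all $u\ne0$ and all $y$. Let $n\ge4$ be even.

By [KKK], an APN function $\mathbb F_2^n\to\mathbb F_2^n$ takes at least $(2^n+2)/3$ values. If equality holds, the sizes of its nonempty fibres other than those of size $3$ are $(1)$, $(2,2)$ or $(2,2,2,4)$. If it is also plateaued, then $(2,2)$ does not occur and $W(b)\ne0$ for all $b$ [KP, Theorems 6.7 and 6.8]. The Kölsch–Polujan theorem gives the amplitudes in case $(1)$. We show that minimum image size alone determines them.

**Theorem 8.** *Let $n\ge4$ be even, and let $F\colon\mathbb F_2^n\to\mathbb F_2^n$ be a plateaued APN function taking $(2^n+2)/3$ values. Then $(2^n-1)/3$ components have amplitude $2^{n/2+1}$, and the others are bent. If $F$ is not 3-to-1, its four exceptional values form an affine plane.*

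*Proof.* Only the case $(2,2,2,4)$ remains. Translate so that $N(0)=4$ and $N(y_1)=N(y_2)=N(y_3)=2$. Then
$$W(b)\equiv1-\sum_{i=1}^3(-1)^{\langle b,y_i\rangle}\pmod3.$$
If the $y_i$ were linearly independent, some $b$ would give the signs $1,1,-1$. Then $3\mid W(b)$, so $W(b)=0$ by (3), which is impossible. The $y_i$ are distinct and nonzero, so $y_1+y_2+y_3=0$. This proves the last claim.

It follows that
$$\sigma(b)=\tfrac12\Bigl(\sum_i(-1)^{\langle b,y_i\rangle}-1\Bigr)$$
takes only the values $\pm1$, and that $W(b)\equiv\sigma(b)\pmod3$. Put $r=(-2)^{n/2}$ and $z_b=\sigma(b)W(b)/r$. Each $z_b$ is an integer of the form $\pm2^i$ and is congruent to $1$ modulo $3$. So $z_b\in\{1,-2,4,\dots\}$.

By (2), the mean of $\sigma W$ is $(2+2+2-4)/2=1$. By Parseval's identity, the mean of $W^2$ is $16+12+3(2^n-10)=3r^2-2$. Hence
$$\sum_b(z_b-1)(z_b+2)=(3r^2-2)+r-2r^2=(r-1)(r+2).$$
This equals the term $b=0$, and all terms are nonnegative. So $z_b\in\{1,-2\}$ for $b\ne0$. Finally, $\sum_{b\ne0}z_b=0$, so $-2$ occurs exactly $(2^n-1)/3$ times. ∎

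Theorem 8 does not decide whether the distribution $(2,2,2,4)$ occurs, which is asked in [KKK] and [KP]. Theorems 3 and 4 determine the pairs $(n,d)$ and $(e,d)$ in their stated ranges. The determination of all triples $(n,e,d)$ remains open.

## References

[BEW] B. C. Berndt, R. J. Evans, K. S. Williams, *Gauss and Jacobi Sums*, Wiley, 1998.

[C] C. Carlet, Boolean and vectorial plateaued functions and APN functions, *IEEE Trans. Inf. Theory* 61 (2015), 6272–6289.

[CGT] C. Carlet, G. Gong, Y. Tan, Quadratic zero-difference balanced functions, APN functions and strongly regular graphs, *Des. Codes Cryptogr.* 78 (2016); arXiv:1410.2903.

[KKK] L. Kölsch, B. Kriepke, G. M. Kyureghyan, Image sets of perfectly nonlinear maps, *Des. Codes Cryptogr.* 91 (2023); arXiv:2012.00870.

[KP] L. Kölsch, A. Polujan, The combinatorial structure and value distributions of plateaued functions, arXiv:2410.00611.

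[KP2] L. Kölsch, A. Polujan, Value distributions of perfect nonlinear functions, *Combinatorica* 44 (2024), 231–268.

[LL] P. Langevin, G. Leander, Monomial bent functions and Stickelberger's theorem, *Finite Fields Appl.* 14 (2008), 727–742.

[WWFLL] J. Wang, Y. Wei, F.-W. Fu, J. Li, F. Li, Constructions and characterizations of $s$-plateaued partitions, arXiv:2606.27776.
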